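# A fixed point proof of the Smoothness Conjecture for Kazhdan-Lusztig Schubert classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenart, Su, Zainoulline and Zhong proved that the class of a smooth Schubert variety in equivariant hyperbolic cohomology is its Kazhdan-Lusztig Schubert class. Their argument goes through motivic Chern classes. We give a short proof which involves only smooth projective varieties. It is a descending induction on the Weyl group, starting from the holomorphic Lefschetz formula. The same induction computes the classes of equivariant small resolutions with finitely many fixed points, in every Lie type. In particular, it recovers the theorem of these authors on Zelevinsky's resolutions.

## 1. Introduction

Let $G$ be a complex semisimple group, $B$ a Borel subgroup, and $T\subset B$ a maximal torus. In a general oriented cohomology theory, a singular Schubert variety $X(w)\subset G/B$ has no fundamental class, and different resolutions give different classes [BE90]. For hyperbolic cohomology $\mathfrak h$, a canonical substitute was proposed by Lenart and Zainoulline [LZ17] and by Lenart, Zainoulline and Zhong [LZZ20]. The Hecke algebra acts on $\mathfrak h_T(G/B)$, and applying its Kazhdan-Lusztig basis to the class of a point gives the KL-Schubert classes $\mathrm{KL}_w$. The Smoothness Conjecture of those papers predicts that $\mathrm{KL}_w=[X(w)]$ whenever $X(w)$ is smooth.

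The conjecture was settled by Lenart, Su, Zainoulline and Zhong [LSZZ23], and we know of no other general proof. Theirs has four inputs:

- the equivariant motivic Chern transformation [BSY10, FRW21, AMSS19], whose existence rests on weak factorization or on Hodge theory;
- the Demazure-Lusztig recursion for the motivic Chern classes of Schubert cells [AMSS19, MNS22];
- the formula for the motivic Chern class of a Schubert variety at a smooth point [AMSS19];
- the equality $P_{v,w}=1$ for the Kazhdan-Lusztig polynomials of a smooth $X(w)$.

We prove the conjecture for all flag varieties without any of these inputs, see Theorem 5 and Corollary 6.

Here is the method. To a smooth projective $B$-variety $Z$ over $G/B$ we attach a sum over its fixed points, and we expand this sum in the standard basis $\tau_v$ of the Hecke algebra (Theorem 2). The fibre of $Z$ over the longest element $w_0$ is smooth, because the $B$-orbit of $w_0$ is open. The coefficient of $\tau_{w_0}$ is a normalized $\chi_y$-genus of that fibre, and the Lefschetz formula evaluates it. Every other coefficient is reached by replacing $Z$ with a $\mathbb P^1$-bundle over it. The fixed point sum is visibly invariant under the Kazhdan-Lusztig involution. For $Z=X(w)$, it then satisfies the definition of the Kazhdan-Lusztig basis element.

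It is also shown in [LSZZ23] that Zelevinsky's small resolutions [Z83] represent the KL-Schubert classes of type $A$ Grassmannians. That proof is separate, and is based on the Kirillov-Lascoux factorization [KiLa00]. Here the result follows from Theorem 2 by a dimension count, see Theorem 7 and Corollary 8. We do not revisit the $K$-theoretic duality of [LSZZ23]. It is independent of these results, and Lenart, Zehr and Zhong [LZeZ26] have given a short algebraic treatment of such dualities.

Several ideas below are borrowed. Lemma 4, with its proof, is the classical rigidity of the $\chi_y$-genus [AH70, Ko70, Kri74]. Weber [We14] relates it to Białynicki-Birula cells, and similar limit arguments are basic to the theory of stable envelopes [O17, FRW21]. The $\mathbb P^1$-bundle is the usual Bott-Samelson step, which also drives the recursion in [AMSS19]. Extracting the coefficient at $w_0$ is used to prove dualities in [SZZ20, LZeZ26]. Computing Kazhdan-Lusztig polynomials from cells of resolutions goes back to [Z83, De90], see also [AS21]. Our contribution is the descending induction that reduces the conjecture directly to the rigidity lemma.

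Section 2 contains the definitions, and Section 3 the fixed point formula. We deduce the Smoothness Conjecture in Section 4 and treat small resolutions in Section 5.

## 2. Hyperbolic cohomology and the Hecke algebra

This section collects what is needed to state the conjecture. The references are [CZZ15, LZZ20], and the conventions agree with [LSZZ23].

*Notation.* We take $G$ simply connected, with Weyl group $W$ and character lattice $\Lambda$. The roots of $B$ are the positive ones, and $\alpha_i$, $s_i$ are the simple roots and reflections. For a set $J$ of simple roots, $P_J$ is the standard parabolic subgroup and $\pi_J\colon G/B\to G/P_J$ is the projection. We write $w_J$ for the longest element of $W_J$, and $W^J$ for the set of minimal representatives of $W/W_J$.

We identify $v\in W$ with the fixed point $vB$. Let $X(v)^\circ=BvB/B$, with closure $X(v)$. The weights of $T_v(G/B)$ are the roots $v\alpha$ with $\alpha<0$. Exactly $\ell(v)$ of them are positive, and these are the weights of $T_vX(v)^\circ$.

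*The twisted group algebra.* Put $\mu=t+t^{-1}$ and $R=\mathbb Z[t^{\pm1},\mu^{-1}]$. The theory $\mathfrak h$ is the oriented cohomology theory over $R$ with formal group law
$$F(x,y)=\frac{x+y-xy}{1-\mu^{-2}xy}.$$
The ring $S=\mathfrak h_T(\mathrm{pt})$ is the complete $R$-algebra with generators $x_\lambda$, $\lambda\in\Lambda$, and relations $x_0=0$, $x_{\lambda+\lambda'}=F(x_\lambda,x_{\lambda'})$. It is a power series ring over $R$, and $x_\lambda\neq0$ for $\lambda\ne0$.

Let $Q$ be the fraction field of $S$. Let $Q_W$ be the ring with left $Q$-basis $\delta_v$, $v\in W$, and product $(q\delta_u)(q'\delta_v)=q\,u(q')\,\delta_{uv}$. It contains the push-pull elements
$$Y_i=\frac1{x_{-\alpha_i}}+\frac1{x_{\alpha_i}}\delta_{s_i}.$$

*The Hecke algebra.* The Hecke algebra $H$ over $R$ has generators $\tau_i$, subject to the braid relations and $\tau_i^2=(t^{-1}-t)\tau_i+1$. If $vs_i>v$, its standard basis satisfies
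$$\tau_v(\tau_i+t)=\tau_{vs_i}+t\,\tau_v,\qquad \tau_{vs_i}(\tau_i+t)=t^{-1}\tau_{vs_i}+\tau_v. \tag{1}$$
KL-Schubert classes are defined through the $R$-algebra homomorphism $\psi\colon H\to Q_W$ with $\psi(\tau_i+t)=\mu Y_i$. Multiplying along a reduced word gives
$$\psi(\tau_v)\in\Big(\prod_{\alpha>0,\ v^{-1}\alpha<0}\frac{\mu}{x_\alpha}\Big)\delta_v+\sum_{u<v}Q\,\delta_u. \tag{2}$$
Hence the $\psi(\tau_v)$ form a left $Q$-basis of $Q_W$. In particular $\psi$ is injective, and we drop it from the notation.

*The involution.* The Kazhdan-Lusztig involution of $H$ is given by $t\mapsto t^{-1}$ and $\tau_i\mapsto\tau_i^{-1}$. Equivalently, it inverts $t$ and fixes each $\tau_i+t$. By [KL79, Theorem 1.1], there is exactly one invariant element
$$\gamma_w\in\tau_w+\sum_{v<w}t\,\mathbb Z[t]\,\tau_v. \tag{3}$$
This is the Kazhdan-Lusztig basis element.

The law $F$ depends on $t$ only through $\mu$. So $t\mapsto t^{-1}$ extends to a ring automorphism of $Q_W$ fixing all $x_\lambda$ and all $\delta_v$. This automorphism fixes $\mu Y_i=\tau_i+t$, and therefore restricts to the Kazhdan-Lusztig involution on $H$. We call its fixed elements *self-dual*.

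*KL-Schubert classes.* Restriction to the fixed points embeds $\mathfrak h_T(G/B)$ in $\bigoplus_{v\in W}Q$. The class $\mathrm{pt}_v$ of the point $v$ restricts to $\prod_{\alpha<0}x_{v\alpha}$ at $v$, and to zero elsewhere. Of the action $\odot$ of $Q_W$, we need only the formula
$$\Big(\sum_v q_v\delta_v\Big)\odot\mathrm{pt}_e=\sum_vq_v\,\mathrm{pt}_v.$$
The KL-Schubert class of $w$ is
$$\mathrm{KL}_w=\mu^{-\ell(w)}\gamma_w\odot\mathrm{pt}_e.$$
The pull-back $\pi_J^*$ is injective. For $w\in W^J$, the class $\mathrm{KL}^J_w\in\mathfrak h_T(G/P_J)$ is determined by $\pi_J^*\mathrm{KL}^J_w=\mathrm{KL}_{ww_J}$.

## 3. A fixed point formula in the Hecke algebra

In this section we expand a fixed point sum in the basis $\tau_v$.

*Fixed point data.* Fix a cocharacter $\sigma$ of $T$ with $\langle\alpha,\sigma\rangle>0$ for all $\alpha>0$. Call a smooth projective $T$-variety $Z$ *admissible* if $Z^T$ is finite and no weight of $T_pZ$, for $p\in Z^T$, is orthogonal to $\sigma$. We allow $Z$ to be disconnected or empty. The weights at an isolated fixed point are nonzero, so any smooth projective $Z$ with $Z^T$ finite is admissible for a suitable $\sigma$.

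For $p\in Z^T$, let $n_p^+$ and $n_p^-$ count the weights of $T_pZ$ that are positive and negative on $\sigma$. Put
$$c_p(Z)=\prod_{\chi}\frac{\mu}{x_\chi}\in Q,\qquad m_p(Z)=n_p^--n_p^+,$$
where $\chi$ runs over the weights of $T_pZ$. Weights are always counted with multiplicity.

**Definition 1.** For an admissible $B$-variety $Z$ with a $B$-equivariant morphism $f\colon Z\to G/B$, set
$$\Phi(Z)=\sum_{p\in Z^T}c_p(Z)\,\delta_{f(p)}\in Q_W.$$

This element is self-dual, since it is built from $\mu$, the $x_\chi$ and the $\delta_v$.

**Theorem 2.** *For every $(Z,f)$ as in Definition 1,*
$$\Phi(Z)=\sum_{p\in Z^T}t^{\,\ell(f(p))+m_p(Z)}\,\tau_{f(p)}.$$

**Example 3.** The curve $X(s_i)$ has tangent weight $-\alpha_i$ at $e$ and $\alpha_i$ at $s_i$. For this curve the theorem reads $\mu Y_i=t+\tau_i$.

*Rigidity.* The induction starts from the following classical fact, whose proof we include.

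**Lemma 4.** *For an admissible $T$-variety $M$,*
$$\sum_{p\in M^T}c_p(M)=\sum_{p\in M^T}t^{m_p(M)}.$$

*Proof.* We may assume that $M$ is connected, of dimension $d$. For a $T$-equivariant vector bundle $E$, the holomorphic Lefschetz formula [AB68] states that
$$\sum_j(-1)^j\operatorname{ch}H^j(M,E)=\sum_{p\in M^T}\frac{\operatorname{ch}E_p}{\prod_\chi(1-e^{-\chi})}.$$
Here $\operatorname{ch}$ is the character of a $T$-module, and $\chi$ runs over the weights of $T_pM$. Apply this to $\Omega_M^k$, multiply by $(-1)^kt^{d-2k}$, and sum over $k$. We find that
$$L=\sum_{p\in M^T}\prod_\chi\frac{t-t^{-1}e^{-\chi}}{1-e^{-\chi}}$$
is a Laurent polynomial, that is, an element of $\mathbb Z[t^{\pm1}][\Lambda]$.

Substitute $e^\lambda=z^{\langle\lambda,\nu\rangle}$, where $\nu$ is a cocharacter orthogonal to none of the weights $\chi$. Each factor tends to $t$ or $t^{-1}$ as $z\to0$, and also as $z\to\infty$. So the resulting Laurent polynomial in $z$ is constant. We can choose $\nu$ to be injective on the finite set consisting of $0$ and the characters occurring in $L$. Hence $L\in\mathbb Z[t^{\pm1}]$.

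Now take $\nu=\sigma$ and let $z\to0$. A factor tends to $t^{-1}$ if $\langle\chi,\sigma\rangle>0$, and to $t$ otherwise. Thus $L=\sum_pt^{m_p(M)}$.

It remains to read this identity in $Q$. Since
$$\mu-t^{\pm1}F(x,y)=\frac{(\mu-t^{\pm1}x)(\mu-t^{\pm1}y)}{\mu\,(1-\mu^{-2}xy)},$$
the rule $e^{-\lambda}\mapsto(\mu-tx_\lambda)/(\mu-t^{-1}x_\lambda)$ defines a ring homomorphism $\mathbb Z[t^{\pm1}][\Lambda]\to Q$. For $\chi\ne0$ it gives
$$1-e^{-\chi}\mapsto\frac{(t-t^{-1})\,x_\chi}{\mu-t^{-1}x_\chi}\neq0,\qquad t-t^{-1}e^{-\chi}\mapsto\frac{(t-t^{-1})\,\mu}{\mu-t^{-1}x_\chi}.$$
So the summand of $L$ indexed by $p$ is sent to $c_p(M)$. $\square$

*Proof of Theorem 2.* Write
$$\Phi(Z)=\sum_va_v(Z)\,\tau_v\quad\text{with }a_v(Z)\in Q,\qquad b_v(Z)=\sum_{p\in Z^T,\ f(p)=v}t^{\ell(v)+m_p(Z)}.$$
We prove $a_v(Z)=b_v(Z)$ by descending induction on $\ell(v)$, for all $(Z,f)$ at once.

Suppose first that $v=w_0$, and let $M=f^{-1}(w_0)$. The $B$-orbit of $w_0$ is open, so the map $\operatorname{Lie}B\to T_{w_0}(G/B)$ is onto. By equivariance, this map factors through $df_y$ for each $y\in M$. Hence $f$ is a submersion along $M$, and $M$ is smooth. At $p\in M^T$, the weights of $T_pZ$ are those of $T_pM$ together with those of $T_{w_0}(G/B)$, which are the positive roots. So $M$ is admissible, and
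$$c_p(Z)=c_p(M)\prod_{\alpha>0}\frac\mu{x_\alpha},\qquad m_p(Z)=m_p(M)-\ell(w_0).$$
Compare the coefficients of $\delta_{w_0}$ using (2), and then apply Lemma 4:
$$a_{w_0}(Z)=\sum_{p\in M^T}c_p(M)=\sum_{p\in M^T}t^{m_p(M)}=b_{w_0}(Z).$$

Now let $v\neq w_0$. Choose $s=s_i$ with $vs>v$, so that $v\alpha_i>0$, and let $P=P_{\{\alpha_i\}}$. Consider the $\mathbb P^1$-bundle
$$Z'=Z\times_{G/P}G/B$$
over $Z$. It carries the diagonal action of $B$, and we map it to $G/B$ by the second projection. Its fixed points are the pairs $(p,u)$ with $p\in Z^T$ and $u\in\{f(p),f(p)s\}$. The weights at $(p,u)$ are those of $T_pZ$ together with the root $-u\alpha_i$. So $Z'$ is admissible, and
$$\Phi(Z')=\sum_{p\in Z^T}c_p(Z)\Big(\frac{\mu}{x_{-f(p)\alpha_i}}\,\delta_{f(p)}+\frac{\mu}{x_{f(p)\alpha_i}}\,\delta_{f(p)s}\Big)=\Phi(Z)\,\mu Y_i=\Phi(Z)(\tau_i+t).$$
By (1), this gives
$$a_{vs}(Z')=a_v(Z)+t^{-1}a_{vs}(Z). \tag{4}$$

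The fixed points of $Z'$ over $vs$ are the pairs $(p,vs)$ with $f(p)\in\{v,vs\}$. At each of them the extra weight $-vs\alpha_i=v\alpha_i$ is positive, so $m_{(p,vs)}(Z')=m_p(Z)-1$. Since $\ell(vs)=\ell(v)+1$, we get
$$b_{vs}(Z')=b_v(Z)+t^{-1}b_{vs}(Z). \tag{5}$$
By induction, $a_{vs}=b_{vs}$ for both $Z$ and $Z'$. Comparing (4) and (5) gives $a_v(Z)=b_v(Z)$. $\square$

## 4. Smooth Schubert varieties

We now apply the formula to the inclusion of a Schubert variety.

**Theorem 5** (Smoothness Conjecture; first proved in [LSZZ23])**.** *For every smooth Schubert variety $X(w)$, we have $[X(w)]=\mathrm{KL}_w$ in $\mathfrak h_T(G/B)$.*

*Proof.* The fixed points of $X(w)$ are the $v\le w$, and
$$T_vX(v)^\circ\subset T_vX(w)\subset T_v(G/B).$$
So the $\ell(w)$ weights of $T_vX(w)$ are roots, and exactly $\ell(v)$ of them are positive. Thus $X(w)$ is admissible and $m_v(X(w))=\ell(w)-2\ell(v)$. Theorem 2 gives
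$$\Phi(X(w))=\sum_{v\le w}t^{\ell(w)-\ell(v)}\tau_v.$$
This element is self-dual and has the form (3), so it equals $\gamma_w$. Therefore
$$\mathrm{KL}_w=\mu^{-\ell(w)}\,\Phi(X(w))\odot\mathrm{pt}_e=\sum_{v\le w}\frac{\mathrm{pt}_v}{\prod_\chi x_\chi},$$
where $\chi$ runs over the weights of $T_vX(w)$.

The restriction of this class to $v\le w$ is the product of the $x_\beta$ over the weights $\beta$ of the normal space to $X(w)$ at $v$. Its restriction to any other fixed point is zero. By the self-intersection formula, $[X(w)]$ has the same restrictions. $\square$

The equality $P_{v,w}=1$ for $v\le w$ is a by-product of this proof.

The passage to partial flag varieties is the same as in [LSZZ23]. For $w\in W^J$, write $X(w)_J$ for the corresponding Schubert variety in $G/P_J$.

**Corollary 6.** *If $w\in W^J$ and $X(w)_J$ is smooth, then $[X(w)_J]=\mathrm{KL}^J_w$ in $\mathfrak h_T(G/P_J)$.*

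*Proof.* The map $\pi_J$ is smooth, so $X(ww_J)=\pi_J^{-1}(X(w)_J)$ is smooth. Base change and Theorem 5 give
$$\pi_J^*[X(w)_J]=[X(ww_J)]=\mathrm{KL}_{ww_J}=\pi_J^*\mathrm{KL}^J_w,$$
and $\pi_J^*$ is injective. $\square$

## 5. Classes of small resolutions

A resolution $f\colon Z\to X$ is *small* if, for every $d>0$, the locus in $X$ where the fibres have dimension at least $d$ has codimension greater than $2d$. We show that this condition makes the exponents in Theorem 2 positive away from the open cell.

**Theorem 7.** *Let $w\in W^J$, and let $f\colon Z\to X(w)_J\subset G/P_J$ be a $B$-equivariant small resolution, with $Z$ projective and $Z^T$ finite. Then $f_*(1)=\mathrm{KL}^J_w$ in $\mathfrak h_T(G/P_J)$.*

*Proof.* Base change along the fibre bundle $\pi_J$ gives a resolution of $X(ww_J)$ which satisfies the same hypotheses and has class $\pi_J^*f_*(1)$. So we may assume $J=\emptyset$. Choose $\sigma$ so that $Z$ is admissible.

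Since $f$ is birational and $B$-equivariant, it is an isomorphism over $X(w)^\circ$. So exactly one fixed point lies over $w$, and it contributes $\tau_w$ to the sum in Theorem 2.

Let $p\in Z^T$ lie over $v<w$. All fibres over $X(v)^\circ$ have the same dimension $d$, and smallness gives $2d<\ell(w)-\ell(v)$. By [BB73], the attracting set $\{y\in Z:\lim_{z\to0}\sigma(z)y=p\}$ is locally closed of dimension $n_p^+$. It maps into the attracting set of $v$ in $G/B$, which is $X(v)^\circ$. Hence $n_p^+\le\ell(v)+d$, and
$$\ell(v)+m_p(Z)=\ell(v)+\ell(w)-2n_p^+\ \ge\ \ell(w)-\ell(v)-2d\ >\ 0.$$
By Theorem 2, the self-dual element $\Phi(Z)$ has the form (3). So $\Phi(Z)=\gamma_w$.

Finally, the localization theorem says that the classes $[p]$ of the fixed points span $Q\otimes_S\mathfrak h_T(Z)$. (See [Kr12]; it follows by applying the localization sequence to the attracting cells one at a time.) Restricting to each $p$ determines the coefficients of the unit:
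$$1=\sum_{p\in Z^T}\frac{[p]}{\prod_\chi x_\chi},$$
where $\chi$ runs over the weights of $T_pZ$. Pushing forward gives
$$f_*(1)=\mu^{-\ell(w)}\,\Phi(Z)\odot\mathrm{pt}_e=\mathrm{KL}_w.\qquad\square$$

**Corollary 8** (first proved in [LSZZ23])**.** *Every Zelevinsky resolution of a Schubert variety $X(w)_J$ in a type $A$ Grassmannian has class $\mathrm{KL}_w^J$.*

*Proof.* By [Z83] (see also [BL00, Section 9.1]), these resolutions are small and have the form
$$Z=G_1\times^{G_1'}G_2\times^{G_2'}\cdots\,G_k\times^{G_k'}X(u)_J\longrightarrow X(w)_J.$$
Here $G_j'\subset G_j$ are standard parabolic subgroups, $X(u)_J$ is smooth, and the map is multiplication. So $Z$ is projective and the map is $B$-equivariant. The rule
$$[g_1,\dots,g_k,y]\mapsto(g_1G_1',\ g_1g_2G_2',\ \dots,\ g_1\cdots g_kG_k',\ g_1\cdots g_ky)$$
is an equivariant injection of $Z$ into a product of flag varieties. Hence $Z^T$ is finite, and Theorem 7 applies. $\square$
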